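\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\title{One-sided PCI domains and their Gabriel quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Gabriel quivers and free division algebras to study domains
whose simple right modules are injective. Over any field, we construct
a right PCI domain which is not left Ore and has no non-zero finitely
generated injective left module. Thus none of the conditions PCI, QI
and V is left-right symmetric for domains, which answers a question of
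Cozzens and Faith. We also obtain simple, left and right noetherian
domains, of any finite global dimension $d\geq 2$, which are right
V-rings but not left V-rings.
\end{abstract}

\maketitle

\section*{Introduction}

The rings whose proper cyclic right modules are injective, or right
PCI rings, were investigated by Faith \cite{faith} and Boyle
\cite{boyle}, after Cozzens \cite{cozzens} had found the first example
which is not semisimple. By \cite{faith} and \cite{damiano}, a right
PCI ring is either semisimple or a simple, right noetherian, right
hereditary domain. The question of whether it has to be left PCI goes
back to Cozzens and Faith \cite{cozzensfaith}, see also \cite{jst}.
The answer is affirmative for left Ore domains \cite{boylegoodearl},
and this covers the examples of Cozzens and of Resco \cite{resco}. The
companion problem, whether a right V-domain is a left V-domain, was
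analyzed for skew polynomial rings by Jain, Lam and Leroy \cite{jll},
who obtained criteria for the V condition and left the problem open.
Von Neumann regular rings which are V-rings on one side only have long
been known, but they give no information about domains or noetherian
rings.

In this paper we answer both questions in the negative. G\'omez-Torrecillas and Navarro \cite{gtn} read the
Loewy series of the indecomposable injective comodules over a serial
coalgebra from its valued Gabriel quiver. For a skew polynomial ring,
similar reasoning reduces the PCI condition to the solvability of
certain first order equations (Section \ref{secquiver}). In a free
division algebra all these equations can be solved at once, without
forcing the twisting endomorphism to be surjective (Section
\ref{secfree}). It follows that every skew polynomial ring over a
division ring is contained in a right PCI domain none of whose simple
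left modules is injective (Theorem \ref{mainpci}).

These domains are not left noetherian, and one may hope that symmetry
is restored by a two-sided chain condition. Positive results in this
direction, under additional hypotheses, are due to Boyle and Goodearl
\cite{boylegoodearl} and to Kosler \cite{kosler}. In Sections
\ref{secdiff} and \ref{secnoeth} we show that it is not restored: for
each $d\geq 2$ there is a simple noetherian domain of global dimension
$d$ which is a V-ring on the right only (Theorem \ref{mainnoeth}). The
bound on $d$ is optimal. The closest earlier constructions are the
simple one-sided principal ideal domains of \cite{cozzens2}, the
V-domains obtained in \cite{resco} from existentially closed division
rings, and the rings of partial differential operators over
commutative fields of \cite{cozzensjohnson} and \cite{boylegoodearl}.

In what follows $k$ is an arbitrary field. Algebras, their
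homomorphisms and their derivations are understood over $k$, and
modules are right modules if no side is specified. The word noetherian,
used alone, refers to both sides. Standard facts about Ore extensions
and Ore localization may be found in \cite{mr}.

A ring $R$ is called \emph{right PCI} if each cyclic module not
isomorphic to $R_R$ is injective. It is a \emph{right V-ring}, a
\emph{right QI ring} or a \emph{right SI ring} if, respectively, all
simple, all quasi-injective or all singular modules are injective. An
injective module $E$ over a domain is \emph{divisible}, that is,
$Ef=E$ for each $f\neq 0$. Conversely, a torsion-free divisible module
over a right Ore domain is injective.

Let $K$ be a division algebra and $\sigma$ an endomorphism of $K$, not
necessarily surjective. A \emph{$\sigma$-derivation} is a linear map
$\delta:K\to K$ such that
$$\delta(cc')=\delta(c)\sigma(c')+c\,\delta(c').$$
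The \emph{skew polynomial ring}
$R=K[t;\sigma,\delta]=\bigoplus_{i\geq 0}t^iK$ is defined by the rule
$$ct=t\sigma(c)+\delta(c)\qquad (c\in K).$$
By the division algorithm, $R$ is a principal right ideal domain, and
$R/fR$ has dimension $\deg f$ as a right $K$-vector space for each
$f\neq 0$.

Given a set $X$, we write $K_k\langle X\rangle$ for the coproduct over
$k$ of $K$ and the free algebra $k\langle X\rangle$. An $n\times n$
matrix over a ring is \emph{full} if it is not the product of an
$n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. A matrix whose
image under some ring homomorphism is full, for instance invertible
over a division ring, is itself full. We need two theorems of Cohn.

\begin{lemma}\label{cohn}\cite[Sections 4.5, 5.3 and 5.4]{cohn}
\begin{enumerate}[$(a)$]
\item The ring $K_k(X)$ obtained from $K_k\langle X\rangle$ by
universally inverting all full matrices is a division ring containing
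$K_k\langle X\rangle$. Thus a homomorphism defined on
$K_k\langle X\rangle$ which maps full matrices to invertible ones has
a unique extension to $K_k(X)$.
\item Given homomorphisms of division rings $i_1:K\to L_1$ and
$i_2:K\to L_2$, there are a division ring $W$ and homomorphisms
$j_1:L_1\to W$ and $j_2:L_2\to W$ with $j_1i_1=j_2i_2$.
\end{enumerate}
\end{lemma}

We call $K_k(X)$ the \emph{free division algebra} on $X$ over $K$. It
is generated by $K\cup X$ as a division ring. In particular, $k$ is
central in it and, if $X\neq\emptyset$, its cardinality is
$\max\{|K|,|X|,\aleph_0\}$.

\section{The Gabriel quiver of a skew polynomial ring}\label{secquiver}

An injective module which is the union of its Loewy series is simple
as soon as its socle is simple and its second layer vanishes, and that
layer is recorded by a quiver. As is done for coalgebras in
\cite[Section 1]{gtn}, we attach to a ring $R$ its right \emph{Gabriel
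quiver} $\Gamma_R$. The vertices are the isomorphism classes of simple
modules, and there is an arrow $S'\to S$ when $\Ext^1_R(S',S)\neq 0$.
We shall not need the labels of the arrows. The quiver with one vertex
and no arrows is denoted by $\mathbb{A}_1$.

The content of our first lemma is known, see \cite{boyle} and
\cite{cozzensfaith}. We prove it by a socle argument, cf. \cite{gtn}.

\begin{lemma}\label{noarrows}
Let $R$ be a domain, not a division ring, such that $R/I$ has finite
length for each non-zero right ideal $I$. Then the conditions below
are equivalent:
\begin{enumerate}[$(a)$]
\item $\Gamma_R$ has no arrows.
\item $R$ is a right V-ring.
\item $R$ is right PCI.
\end{enumerate}
When they hold, $R$ is also right SI and right QI.
\end{lemma}
\begin{proof}
The ring $R$ is right noetherian, hence right Ore, and its simple
modules are torsion. Let $E$ be the injective envelope of a simple
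module $S$. Each non-zero cyclic submodule of $E$ contains $S$, so it
is not isomorphic to $R$ and has finite length. Therefore $E=S$ if and
only if $\soc(E/S)=0$. Since
$$\Hom_R(S',E/S)\cong\Ext^1_R(S',S)$$
for each simple module $S'$, this happens precisely when no arrow ends
at $S$. Thus $(a)$ and $(b)$ are equivalent. Under $(b)$, a module of
finite length is a finite direct sum of injective simple modules,
which gives $(c)$. Clearly $(c)$ implies $(b)$.

Assume that these conditions hold. The singular modules are the
torsion ones. They are sums of modules of finite length, so they are
semisimple, and they are injective because $R$ is right noetherian.
Hence a quasi-injective module is the direct sum of an injective
module and a torsion-free quasi-injective module $F$. If $F\neq 0$,
then $F$ contains a copy of $R$, and Baer's criterion shows that $F$
is injective.
\end{proof}

\begin{lemma}\label{simple}
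Let $R$ be a domain with a unique simple module $S$, up to
isomorphism. If $S$ is injective, then $R$ is a simple ring.
\end{lemma}
\begin{proof}
Being divisible, $S$ is faithful. Each proper ideal annihilates some
simple module, so it is zero.
\end{proof}

For a skew polynomial ring, both the vertices and the loops are
governed by first order equations. The next criterion is of the kind
used in \cite{cozzens} and \cite{jll}. The maps $\sigma$ and $\delta$
are applied to columns entry by entry.

\begin{proposition}\label{criterion}
Let $R=K[t;\sigma,\delta]$. Then $\Gamma_R=\mathbb{A}_1$ if and only
if the following two conditions are satisfied:
\begin{enumerate}[$(a)$]
\item For each $n\geq 1$ and each $A\in M_n(K)$, there is a non-zero
column $v\in K^n$ such that $A\sigma(v)+\delta(v)=0$.
\item The map $\delta$ is surjective.
\end{enumerate}
In this case $R$ is a simple right PCI domain.
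\end{proposition}
\begin{proof}
The module $S=R/tR$ is simple. It may be identified with $K$, where
$c\cdot t=\delta(c)$. From its presentation we get
$$\Hom_R(S,V)\cong\{v\in V: vt=0\}\quad\text{and}\quad
\Ext^1_R(S,V)\cong V/Vt$$
for each module $V$. If $V$ has a $K$-basis $e_1,\ldots,e_n$, then
$$\Big(\sum_j e_jv_j\Big)t=\sum_j(e_jt)\sigma(v_j)+\sum_je_j\delta(v_j).$$
So $t$ acts on coordinate columns as $v\mapsto A\sigma(v)+\delta(v)$
for some $A\in M_n(K)$, and every matrix $A$ defines a module in this
way. Consequently, $(a)$ means that each non-zero module of finite
dimension over $K$ contains a copy of $S$. All simple modules have
finite dimension over $K$, so $(a)$ holds if and only if $S$ is the
only vertex of $\Gamma_R$. Since $\Ext^1_R(S,S)\cong K/\delta(K)$,
condition $(b)$ means that there is no loop at $S$. The last assertion
follows from Lemmas \ref{noarrows} and \ref{simple}.
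\end{proof}

\begin{remark}
If $\sigma$ is not the identity, these conditions cannot be met with
$K$ commutative. Indeed, the equality $\delta(cc')=\delta(c'c)$ then
provides $e\in K$ such that $\delta(c)=e(\sigma(c)-c)$ for all $c$. It
follows that $c(t+e)=(t+e)\sigma(c)$, so $(t+e)R$ is a proper non-zero
ideal.
\end{remark}

\section{Derivations of free division algebras}\label{secfree}

The preceding remark shows that commutation relations leave very
little room for a $\sigma$-derivation. We now check that, in a free
division algebra, its values on the generators can be prescribed
arbitrarily. In this section $F=K_k\langle X\rangle$ and $L=K_k(X)$.

\begin{lemma}\label{lift}
Let $T$ be an algebra, $B$ an ideal of $T$ with $B^2=0$, and
$\overline{\varphi}:L\to T/B$ a homomorphism. Each homomorphism
$\varphi:F\to T$ which lifts $\overline{\varphi}|_F$ has a unique
extension to $L$, and this extension lifts $\overline{\varphi}$.
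\end{lemma}
\begin{proof}
The image under $\varphi$ of a full matrix is invertible modulo the
nilpotent ideal $B$, so it is invertible. Both assertions now follow
from Lemma \ref{cohn}$(a)$.
\end{proof}

\begin{proposition}\label{extend}
Let $\sigma$ be an endomorphism of $K$ and $\delta$ a
$\sigma$-derivation of $K$. Let $s:X\to X$ be an injective map and
$h:X\to L$ any map. Then $\sigma$ and $\delta$ extend to an
endomorphism and a $\sigma$-derivation of $L$ such that
$$\sigma(x)=s(x)\quad\text{and}\quad\delta(x)=h(x)
\qquad\text{for all }x\in X.$$
\end{proposition}
\begin{proof}
Let $\sigma_1$ be the endomorphism of $F$ which acts as $\sigma$ on
$K$ and fixes $X$, and let $\sigma_2$ be the one which fixes $K$ and
acts as $s$ on $X$. We claim that both preserve full matrices. For
$\sigma_2$ this is clear, because it has a left inverse.

For $\sigma_1$, we apply Lemma \ref{cohn}$(b)$ to the inclusion
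$K\to L$ and to $\sigma:K\to K$. We obtain a division ring $W$ and
homomorphisms $j_1:L\to W$ and $j_2:K\to W$ with $j_1|_K=j_2\sigma$.
As $j_1$ and $j_2$ agree on $k$, there is a homomorphism $j:F\to W$
which equals $j_2$ on $K$ and $j_1$ on $X$. Then $j\sigma_1=j_1|_F$.
If $A$ is a full matrix over $F$, the matrix $j(\sigma_1(A))=j_1(A)$
is invertible, whence $\sigma_1(A)$ is full. This proves the claim.
By Lemma \ref{cohn}$(a)$, the composite $\sigma_2\sigma_1$ extends to
the required endomorphism $\sigma$ of $L$.

Let now $T$ be the algebra of upper triangular $2\times 2$ matrices
over $L$, and $B$ the ideal of those with zero diagonal. The
assignments
$$c\mapsto\begin{pmatrix}c&\delta(c)\\0&\sigma(c)\end{pmatrix}
\quad(c\in K),\qquad
x\mapsto\begin{pmatrix}x&h(x)\\0&s(x)\end{pmatrix}\quad(x\in X)$$
define a homomorphism $F\to T$. By Lemma \ref{lift}, it extends to a
homomorphism $L\to T$ whose diagonal entries are the identity and
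$\sigma$. Its upper right entry is the desired $\sigma$-derivation.
\end{proof}

Taking for $\sigma$ and $s$ the identity maps, we see that an ordinary
derivation of $K$ extends to $L$ with arbitrary values on $X$. In
particular, for each $x\in X$ there is a derivation $\Delta_x$ of $L$
such that
\begin{equation}\label{partial}
\Delta_x(x)=1\quad\text{and}\quad
\Delta_x(c)=0\ \text{ for all }c\in K\cup(X\setminus\{x\}).
\end{equation}
We shall often use that the kernel of a derivation from a division
ring to a bimodule is a division subring. For instance, a derivation
on $L$ which vanishes on $K\cup X$ is zero.

\section{A question of Cozzens and Faith}\label{secpci}

According to Proposition \ref{criterion}, we need a derivation for
which a certain list of equations has solutions. Since $\delta$ may be
chosen after the division algebra has been fixed, we can reserve some
generators for each equation and define $\delta$ so that they solve
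it. The endomorphism $\sigma$ remains at our disposal, and we use it
to control the left modules through a standard counting argument.

\begin{lemma}\label{count}
Let $R$ be an infinite ring which contains a free left ideal of rank
$|R|$. Then no non-zero finitely generated left $R$-module is
injective.
\end{lemma}
\begin{proof}
Let $I$ be such a left ideal and $\kappa=|R|$. If $E\neq 0$ is an
injective left module, the restriction map
$E\cong\Hom_R(R,E)\to\Hom_R(I,E)\cong E^{\kappa}$ is surjective. Hence
$|E|\geq 2^{\kappa}$, whereas a finitely generated module has at most
$\kappa$ elements.
\end{proof}

\begin{theorem}\label{mainpci}
Let $K$ be a division algebra with an endomorphism $\sigma$ and a
$\sigma$-derivation $\delta$. Then $\sigma$ and $\delta$ can be
extended to a division algebra $L\supseteq K$, of cardinality
$\max\{|K|,\aleph_0\}$, in such a way that $R=L[t;\sigma,\delta]$ has
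the following properties:
\begin{enumerate}[$(a)$]
\item $R$ is a simple principal right ideal domain and
$\Gamma_R=\mathbb{A}_1$. In particular, $R$ is right PCI.
\item $R$ is not left Ore, and no non-zero finitely generated left
$R$-module is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa=\max\{|K|,\aleph_0\}$. Take a set $X$ of cardinality
$\kappa$ and an injective map $s:X\to X$ such that $Z=X\setminus s(X)$
also has cardinality $\kappa$. Put $L=K_k(X)$. Both $L$ and the set of
square matrices over $L$ have cardinality $\kappa$. Hence we may
choose pairwise distinct elements of $X$,
$$y_c\quad(c\in L)\qquad\text{and}\qquad
x_{A,j}\quad(n\geq 1,\ A\in M_n(L),\ 1\leq j\leq n).$$
Write $x_A$ for the column with entries $x_{A,1},\ldots,x_{A,n}$.
Define $h:X\to L$ by
$$h(y_c)=c,\qquad h(x_A)=-A\,s(x_A),$$
and by $h(x)=0$ on the remaining elements of $X$. Extend $\sigma$ and
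$\delta$ to $L$ by means of Proposition \ref{extend}.

$(a)$. We have $\delta(y_c)=c$ for each $c\in L$, and
$A\sigma(x_A)+\delta(x_A)=0$, with $x_A\neq 0$, for each square matrix
$A$ over $L$. So Proposition \ref{criterion} applies.

$(b)$. The division ring $\sigma(L)$ is generated by
$\sigma(K)\cup s(X)$. Therefore, for $z\in Z$, the derivation
$\Delta_z$ of (\ref{partial}) vanishes on $\sigma(L)$. Applying these
derivations to a finite relation $\sum_{z}\sigma(c_z)z=0$, we find
that all the $c_z$ are zero.

Suppose now that $\sum_{z\in Z}f_z\,tz=0$, where the $f_z\in R$ are
almost all zero but not all zero. Let $m$ be the largest of their
degrees, and write $f_z=t^mc_z+(\text{terms of lower degree})$. The
coefficient of $t^{m+1}$ in the sum is $\sum_z\sigma(c_z)z$, which is
non-zero by the above. This contradiction shows that
$\sum_{z\in Z}Rtz$ is a free left ideal of rank $\kappa=|R|$. Thus $R$
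is not left Ore, and Lemma \ref{count} completes the proof.
\end{proof}

\begin{corollary}\label{asym}
Over any field there is an algebra which is a domain, satisfies the
conditions PCI, V, QI and SI on the right, and satisfies none of them
on the left. It may be taken countable if the field is countable.
\end{corollary}
\begin{proof}
Apply Theorem \ref{mainpci} with $K=k$. The right-hand conditions hold
by Lemma \ref{noarrows}. Let $I$ be a maximal left ideal of $R$. It is
non-zero, and it is essential, since otherwise it would be a direct
summand of the domain $R$. So $R/I$ is a simple, quasi-injective,
singular, cyclic left module which is not isomorphic to $R$. By
Theorem \ref{mainpci}$(b)$, it is not injective.
\end{proof}

\section{Differential operator rings with one simple module}\label{secdiff}

The counting argument is of no use for a noetherian ring, so a
different obstruction is required. In this section we construct the
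rings. They are right V-domains whose coefficients are obtained by
freely adjoining solutions of right linear equations only, and
Proposition \ref{deform} expresses this freeness in a usable form.

Fix $d\geq 2$. A \emph{differential algebra} is an algebra with $d$
commuting derivations $\partial_1,\ldots,\partial_d$. We use
multi-indices $\alpha\in\N^d$, and $e_i$ denotes the $i$th unit
vector. For a differential division algebra $K$, let
$R_K=K[t_1,\ldots,t_d]$ be the iterated Ore extension given by
$$t_it_j=t_jt_i,\qquad ct_i=t_ic+\partial_i(c)\quad(c\in K).$$
This is a noetherian domain. If $\varphi:K\to T$ is a homomorphism of
differential algebras, then $T$ is a right $R_K$-module via
\begin{equation}\label{action}
w\cdot c=w\varphi(c),\qquad w\cdot t_i=\partial_i(w).
\end{equation}
In particular, $K$ is a simple right $R_K$-module. It is also a simple
left $R_K$-module, where $K$ acts by left multiplication and
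$t_i\cdot c=-\partial_i(c)$.

We define a chain $K_0\subseteq K_1\subseteq\cdots$ of differential
division algebras, and we abbreviate $R_n=R_{K_n}$. Let $K_0$ be the
free division algebra over $k$ on generators $a$ and $b_\alpha$
($\alpha\in\N^d$), with the derivations determined by
$$\partial_i(a)=0,\qquad\partial_i(b_\alpha)=b_{\alpha+e_i}.$$
They exist by Proposition \ref{extend}, and they commute because their
commutators vanish on the generators. We set $b=b_0$.

Given $K_n$, choose an injective right $R_n$-module $M_n$ which
contains $K_n$ and a copy of each cyclic $R_n$-module. Let
$\{1\}\cup X_n$ be a basis of $M_n$ as a right $K_n$-vector space, and
put
$$K_{n+1}=(K_n)_k(X_n).$$
By (\ref{partial}), the set $\{1\}\cup X_n$ is right linearly
independent over $K_n$ in $K_{n+1}$, so we identify $M_n$ with its
span. Extend $\partial_i$ to $K_{n+1}$ by setting
$\partial_i(x)=x\cdot t_i\in M_n$ for $x\in X_n$. For $c\in K_n$ we
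have
$$\partial_i(xc)=(x\cdot t_i)c+x\partial_i(c)=(xc)\cdot t_i.$$
Hence $\partial_i$ agrees with the action of $t_i$ on the whole of
$M_n$. It follows that the commutators $[\partial_i,\partial_j]$
vanish on $K_n\cup X_n$, so they are zero, and that $M_n$ is an
$R_n$-submodule of $K_{n+1}$. For the rest of the paper,
$$L=\bigcup_{n\geq 0}K_n\qquad\text{and}\qquad
R=R_L=\bigcup_{n\geq 0}R_n.$$

\begin{proposition}\label{rightV}
The right $R$-module $L$ is injective, and it is the only simple right
$R$-module up to isomorphism. In particular, $\Gamma_R=\mathbb{A}_1$.
\end{proposition}
\begin{proof}
Let $I=f_1R+\cdots+f_rR$ be a right ideal and $g:I\to L$ a
homomorphism. Choose $n$ such that $f_j\in R_n$ and $g(f_j)\in K_n$
for all $j$, and let $I_n=\sum_jf_jR_n$. Then $g$ restricts to an
$R_n$-linear map $I_n\to M_n$. Since $M_n$ is injective, there is
$m\in M_n$ with $g(f_j)=m\cdot f_j$ for all $j$. The map
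$f\mapsto m\cdot f$ extends $g$ to $R$, so $L$ is injective.

If $I$ is maximal, then $I_n\neq R_n$. As $R_n/I_n$ embeds in $M_n$,
some non-zero element of $L$ is annihilated by $f_1,\ldots,f_r$. This
gives a non-zero homomorphism $R/I\to L$ between simple modules.
\end{proof}

By a \emph{differential bimodule} we mean an $L$-bimodule $B$, central
over $k$, with commuting linear operators
$\partial_1,\ldots,\partial_d$ such that
$$\partial_i(cw)=\partial_i(c)w+c\,\partial_i(w),\qquad
\partial_i(wc)=\partial_i(w)c+w\,\partial_i(c)$$
for $c\in L$ and $w\in B$. It is a right $R$-module with
$w\cdot t_i=\partial_i(w)$.

\begin{proposition}\label{deform}
Let $B$ be a differential bimodule which is injective as a right
$R_n$-module for all $n$, and let $\omega\in B$. Then there is a
derivation $D:L\to B$, commuting with $\partial_1,\ldots,\partial_d$,
such that $D(a)=0$ and $D(b)=\omega$.
\end{proposition}
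\begin{proof}
Let $T=L\oplus B$ be the trivial extension, with product
$(c,w)(c',w')=(cc',cw'+wc')$. It is a differential algebra, the
$\partial_i$ acting on each component. Let $\pi:T\to L$ be the
projection. We construct compatible homomorphisms of differential
algebras $\varphi_n:K_n\to T$ such that $\pi\varphi_n$ is the
inclusion. The second component of their union will be $D$.

By Lemma \ref{lift}, there is a homomorphism $\varphi_0:K_0\to T$
which lifts the inclusion and satisfies
$$\varphi_0(a)=(a,0),\qquad
\varphi_0(b_\alpha)=(b_\alpha,\partial^\alpha\omega).$$
The map $\varphi_0\partial_i-\partial_i\varphi_0$ is a derivation from
$K_0$ to $T$, viewed as a bimodule through $\varphi_0$. It vanishes on
the generators, so it is zero.

Suppose that $\varphi_n$ is given, and use it to make $T$ a right
$R_n$-module as in (\ref{action}). Then $\varphi_n$ is $R_n$-linear,
and
$$0\longrightarrow B\longrightarrow T\overset{\pi}{\longrightarrow}
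L\longrightarrow 0$$
is an exact sequence of $R_n$-modules in which $B$ and $L$ carry their
usual structures. Since $B$ is injective, there is an $R_n$-linear
retraction $r:T\to B$, and $r\varphi_n:K_n\to B$ extends to an
$R_n$-linear map $\psi:M_n\to B$. Now $(\pi,r):T\to L\oplus B$ is an
isomorphism of $R_n$-modules. So there is a unique $R_n$-linear map
$\varphi:M_n\to T$ such that $\pi\varphi$ is the inclusion and
$r\varphi=\psi$, and it extends $\varphi_n$.

By Lemma \ref{lift}, there is a homomorphism
$\varphi_{n+1}:K_{n+1}\to T$ which lifts the inclusion, equals
$\varphi_n$ on $K_n$ and equals $\varphi$ on $X_n$. It agrees with
$\varphi$ on $M_n$, because $\varphi(xc)=\varphi(x)\varphi_n(c)$ for
$x\in X_n$ and $c\in K_n$. Therefore
$$\varphi_{n+1}(\partial_ix)=\varphi(x\cdot t_i)=\varphi(x)\cdot t_i
=\partial_i\varphi_{n+1}(x)\qquad(x\in X_n).$$
The derivation $\varphi_{n+1}\partial_i-\partial_i\varphi_{n+1}$ thus
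vanishes on $K_n\cup X_n$, and the induction is complete.
\end{proof}

\section{Noetherian V-domains}\label{secnoeth}

It remains to exhibit a left linear equation with no solution in $L$.
We shall use
\begin{equation}\label{equation}
\partial_2(c)-a\,\partial_1(c)=b.
\end{equation}
Proposition \ref{deform} lets us transfer the problem from $L$ to a
differential bimodule of our choice. The one we choose is modelled on
algebraic microlocalization (cf. \cite{essen}), and formula
(\ref{leftaction}) below is adapted from the composition rule for
pseudo-differential operators. The properties we need are proved
directly.

Let $Q$ be the division ring of fractions of $R$. The total degree in
$t_1,\ldots,t_d$ is additive on products in $R$. It therefore extends
to a map $\deg:Q\to\Z\cup\{-\infty\}$ with
$$\deg(qq')=\deg q+\deg q',\qquad\deg(q+q')\leq\max\{\deg q,\deg q'\},$$
see \cite[Section 9.1]{cohn}. Let $z_1,\ldots,z_d$ be central
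indeterminates. There is a homomorphism $R\to Q[[z_1,\ldots,z_d]]$
which fixes $L$ and sends $t_i$ to $t_i+z_i$. The image of $f\in R$
has constant term $f$, so it is a unit if $f\neq 0$. Hence this
homomorphism extends to $Q$, and we write the extension as
$$q\longmapsto\sum_{\alpha\in\N^d}\theta_\alpha(q)z^\alpha.$$
Note that $\theta_0$ is the identity. We set $\theta_\alpha=0$ if
$\alpha$ has a negative entry.

\begin{lemma}\label{taylor}
For $q\in Q$, $c\in L$ and $\alpha,\beta\in\N^d$ we have:
\begin{enumerate}[$(a)$]
\item $\theta_\alpha(qc)=\theta_\alpha(q)c$ and
$\theta_\alpha(qt_i)=\theta_\alpha(q)t_i+\theta_{\alpha-e_i}(q)$.
\item $\theta_\alpha\theta_\beta=
\binom{\alpha+\beta}{\alpha}\theta_{\alpha+\beta}$.
\item $\deg\theta_\alpha(q)\leq\deg q-|\alpha|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ follows from the product rule
$\theta_\gamma(qq')=\sum_{\alpha+\beta=\gamma}
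\theta_\alpha(q)\theta_\beta(q')$.
For $(b)$, take a second set $z'$ of central indeterminates. The maps
$$q\mapsto\sum_{\alpha,\beta}\theta_\alpha\theta_\beta(q)\,
z^\alpha(z')^\beta\qquad\text{and}\qquad
q\mapsto\sum_\gamma\theta_\gamma(q)(z+z')^\gamma$$
are ring homomorphisms which agree on $L$ and on the $t_i$, hence on
$Q$. It suffices to compare their coefficients.

The inequality $(c)$ is clear for $q\in R$. If $0\neq f\in R$ and
$\gamma\neq 0$, the product rule gives
$$\theta_\gamma(f^{-1})=-f^{-1}\sum_{\alpha\neq 0}
\theta_\alpha(f)\theta_{\gamma-\alpha}(f^{-1}),$$
so $(c)$ holds for $f^{-1}$ by induction on $|\gamma|$. By the product
rule again, it holds for every fraction $gf^{-1}$.
\end{proof}

\begin{proposition}\label{bimodule}
There are a differential bimodule $B$ and an element $\omega\in B$
such that:
\begin{enumerate}[$(a)$]
\item $B$ is injective as a right $R_n$-module for all $n$.
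\item No element $w\in B$ satisfies
$\partial_2(w)-a\,\partial_1(w)=\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $m\in\Z$, let $Q_m=\{q\in Q:\deg q\leq m\}$. Define
$$B=\varprojlim_{m\to-\infty}\ L\otimes_k(Q/Q_m),$$
and let $B_m$ be the kernel of the projection
$B\to L\otimes_k(Q/Q_m)$. The filtration $\{B_m\}$ is exhaustive,
separated and complete, and
$$B_m/B_{m-1}\cong L\otimes_k(Q_m/Q_{m-1}).$$
Right multiplication by a non-zero $q\in Q$ maps $Q_m$ onto
$Q_{m+\deg q}$, so $B$ is a right $Q$-vector space. This defines the
right action of $L$, and we put $\partial_i(w)=wt_i$. These operators
commute, and $\partial_i(wc)=\partial_i(w)c+w\partial_i(c)$ by the
defining relations of $R$.

For $c\in L$, let $c\otimes\theta_\alpha$ be the operator on $B$
induced by left multiplication by $c$ on the first factor and by
$\theta_\alpha$ on the second. By Lemma \ref{taylor}$(c)$, it is well
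defined and maps $B_m$ into $B_{m-|\alpha|}$. Hence the series
\begin{equation}\label{leftaction}
\rho(c)=\sum_{\alpha\in\N^d}(-1)^{|\alpha|}\,
\partial^\alpha(c)\otimes\theta_\alpha
\end{equation}
converges to an operator which preserves the filtration. If all the
$\partial_i(c)$ vanish, for instance if $c\in k$ or $c=a$, then
$\rho(c)=c\otimes\theta_0$. Lemma \ref{taylor}$(b)$ and the Leibniz
formula yield
$$\rho(c)\rho(c')=\sum_\gamma(-1)^{|\gamma|}
\sum_{\alpha+\beta=\gamma}\binom{\gamma}{\alpha}
\partial^\alpha(c)\partial^\beta(c')\otimes\theta_\gamma=\rho(cc').$$
By Lemma \ref{taylor}$(a)$, the operator $\rho(c)$ commutes with the
right action of $L$, and
$$\rho(c)(wt_i)=(\rho(c)w)t_i-\rho(\partial_ic)w.$$
Therefore the left action $cw=\rho(c)w$ turns $B$ into a differential
bimodule. We take for $\omega$ the image of $1\otimes 1$.

$(a)$. Being a right $Q$-vector space, $B$ is torsion-free and
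divisible over the Ore domain $R_n$.

$(b)$. Suppose that $w$ is a solution, and put $v=wt_1$ and
$\xi=t_1^{-1}t_2$. Then
\begin{equation}\label{reduced}
v\xi-av=\omega.
\end{equation}
In particular $v\neq 0$, so $v\in B_m\setminus B_{m-1}$ for some $m$.
If $p$ is a non-zero polynomial of degree $l$ over $k$, then
$t_1^lp(\xi)$ is a non-zero form of degree $l$ in $t_1$ and $t_2$.
Thus $\xi$ is transcendental over $k$, and all non-zero elements of
the field $k(\xi)$ have degree zero. Consequently, $Q_m/Q_{m-1}$ is a
right $k(\xi)$-vector space. Since $L$ is a left $k(a)$-vector space,
$B_m/B_{m-1}$ is a free module over the commutative ring
$$\Lambda=k(a)\otimes_kk(\xi),$$
and the tensor product of bases of the two factors is a basis.

Both $a$ and $\xi$ are transcendental over $k$, so $\Lambda$ is a
localization of a polynomial ring in two variables. It is therefore a
domain, and $\varepsilon=1\otimes\xi-a\otimes 1$ is non-zero. Let
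$\overline{v}$ be the class of $v$ in $B_m/B_{m-1}$. By
(\ref{reduced}), $\omega$ lies in $B_m$ and its class is
$\varepsilon\overline{v}\neq 0$. As $\omega\in B_0\setminus B_{-1}$,
we get $m=0$ and $\varepsilon\overline{v}=1\otimes\overline{1}$. The
last element belongs to a $\Lambda$-basis, so $\varepsilon$ is a unit.
This is impossible, because $\varepsilon$ is in the kernel of the
homomorphism $\Lambda\to k(a)$ which fixes $k(a)$ and sends $\xi$ to
$a$.
\end{proof}

\begin{theorem}\label{mainnoeth}
For each field $k$ and each integer $d\geq 2$, there is a $k$-algebra
$R$ with the following properties:
\begin{enumerate}[$(a)$]
\item $R$ is a simple, left and right noetherian domain of global
dimension $d$.
\item $R$ is a right V-ring with a unique simple right module.
\item $R$ is not a left V-ring.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R=R_L$ be the noetherian domain of Section \ref{secdiff}.
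Proposition \ref{rightV} gives $(b)$, and $R$ is simple by Lemma
\ref{simple}. Its global dimension is at most $d$ by
\cite[Theorem 7.5.3]{mr}. Since $R$ is free as a left module over
$k[t_1,\ldots,t_d]$, the Koszul complex of $t_1,\ldots,t_d$ yields a
free resolution of $R/\sum_it_iR\cong L$. It shows that
$\Ext^d_R(L,R)\cong R/\sum_iRt_i\neq 0$, and $(a)$ follows.

The element $u=at_1-t_2$ acts on the simple left module $L$ by
$$u\cdot c=\partial_2(c)-a\,\partial_1(c).$$
Assume that $b\in u\cdot L$, that is, (\ref{equation}) has a solution
$c\in L$. Take $B$ and $\omega$ as in Proposition \ref{bimodule}, and
let $D:L\to B$ be the derivation provided by Proposition \ref{deform}.
Applying $D$ to (\ref{equation}) we obtain
$$\partial_2(Dc)-a\,\partial_1(Dc)=\omega,$$
contrary to Proposition \ref{bimodule}$(b)$. So the simple left module
$L$ is not divisible, and hence it is not injective.
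\end{proof}

\begin{remark}
There is no such domain for $d=1$. Over a hereditary noetherian
domain, the proper cyclic modules have finite length
\cite[Section 5.4]{mr}. If it is a right V-ring, it is then right PCI
by Lemma \ref{noarrows}, and so left PCI by \cite{boylegoodearl}.
\end{remark}

For a coalgebra, the two Gabriel quivers are opposite to each other
\cite[Section 1]{gtn}. The analogous duality holds for the $R$-modules
of finite dimension over $L$, so the asymmetry must come from larger
modules.

\begin{lemma}\label{dual}
Each left $R$-module $V$ of finite dimension over $L$ is a direct sum
of copies of $L$.
\end{lemma}
\begin{proof}
The space $V^*=\Hom_L(V,L)$ is a right $R$-module under
$$(gc)(v)=g(v)c,\qquad(gt_i)(v)=\partial_i(g(v))+g(t_iv).$$
It has finite length, so it is a direct sum of copies of $L$ by
Proposition \ref{rightV}. Thus it has an $L$-basis $g_1,\ldots,g_r$
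annihilated by all the $t_i$. This means that each $g_j:V\to L$ is
$R$-linear, and $(g_1,\ldots,g_r):V\to L^r$ is an isomorphism.
\end{proof}

A noetherian ring has \emph{property $(\diamond)$} on a given side if,
on that side, the finitely generated essential extensions of simple
modules are artinian, see \cite{bcm}. Our rings fail even this weaker
condition on the left.

\begin{corollary}
For $d=2$, the simple noetherian domain $R$ has property $(\diamond)$
on the right, but not on the left.
\end{corollary}
\begin{proof}
The assertion on the right is clear, since $R$ is a right V-ring. Let
$u=at_1-t_2$ and $N=R/Ru$. We have seen that
$\Ext^1_R(N,L)\cong L/u\cdot L$ is non-zero, so there is a non-split
exact sequence of finitely generated left modules
$$0\longrightarrow L\longrightarrow U\longrightarrow N\longrightarrow 0.$$
Let $P$ be the subring generated by $L$ and $t_1$. Division by $u$
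with respect to $t_2$ gives $R=P\oplus Ru$. Hence $N\cong P$ as a left
$P$-module, and each proper quotient of $N$ has finite dimension over
$L$.

If $Y$ were a non-zero submodule of $U$ with $Y\cap L=0$, then $U/Y$
would have finite dimension over $L$. By Lemma \ref{dual}, the
embedding $L\to U/Y$ would split, and so would $L\to U$. Thus $L$ is
essential in $U$. Finally, $t_1$ commutes with $u$, so right
multiplication by $t_1$ induces an endomorphism of $N$. It is
injective and not surjective, as one sees on $P$. Therefore $N$ is not
artinian, and neither is $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{boyle} A. K. Boyle, Hereditary QI-rings, Trans. Amer. Math.
Soc. 192 (1974), 115--120.

\bibitem{boylegoodearl} A. K. Boyle and K. R. Goodearl, Rings over
which certain modules are injective, Pacific J. Math. 58 (1975),
43--53.

\bibitem{bcm} K. Brown, P. A. A. B. Carvalho and J. Matczuk, Simple
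modules and their essential extensions for skew polynomial rings,
arXiv:1705.06596.

\bibitem{cohn} P. M. Cohn, \emph{Skew Fields: Theory of General
Division Rings}, Cambridge University Press, 1995.

\bibitem{cozzens} J. H. Cozzens, Homological properties of the ring of
differential polynomials, Bull. Amer. Math. Soc. 76 (1970), 75--79.

\bibitem{cozzens2} J. H. Cozzens, Simple principal left ideal domains,
J. Algebra 23 (1972), 66--75.

\bibitem{cozzensfaith} J. H. Cozzens and C. Faith, \emph{Simple
Noetherian Rings}, Cambridge University Press, 1975.

\bibitem{cozzensjohnson} J. H. Cozzens and J. Johnson, Some
applications of differential algebra to ring theory, Proc. Amer. Math.
Soc. 31 (1972), 354--356.

\bibitem{damiano} R. F. Damiano, A right PCI ring is right Noetherian,
Proc. Amer. Math. Soc. 77 (1979), 11--14.

\bibitem{essen} A. van den Essen, Algebraic micro-localization, Comm.
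Algebra 14 (1986), 971--1000.

\bibitem{faith} C. Faith, When are proper cyclics injective?, Pacific
J. Math. 45 (1973), 97--112.

\bibitem{gtn} J. G\'omez-Torrecillas and G. Navarro, Serial coalgebras
and their valued Gabriel quivers, J. Algebra 319 (2008), 5039--5059.

\bibitem{jll} S. K. Jain, T. Y. Lam and A. Leroy, Ore extensions and
V-domains, in: \emph{Rings, Modules and Representations}, Contemp.
Math. 480, Amer. Math. Soc., 2009.

\bibitem{jst} S. K. Jain, A. K. Srivastava and A. A. Tuganbaev,
\emph{Cyclic Modules and the Structure of Rings}, Oxford University
Press, 2012.

\bibitem{kosler} K. A. Kosler, On hereditary rings and Noetherian
V-rings, Pacific J. Math. 103 (1982), 467--473.

\bibitem{mr} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{resco} R. Resco, Division rings and V-domains, Proc. Amer.
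Math. Soc. 99 (1987), 427--431.

\end{thebibliography}

\end{document}
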